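\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}
\newcommand{\vac}{|0\rangle}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\lb}[2]{[{#1}{}_{\la}\,{#2}]}

\title[Massless representations of the big $N=4$ algebra]
{A free fermion proof of unitarity of the massless representations of the
big $N=4$ superconformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

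\begin{document}

\begin{abstract}
We give a short proof that the massless highest weight modules over the
minimal $W$-algebra of $D(2,1;a)$ are unitary, at all unitary levels, in both
the Neveu--Schwarz and the Ramond sector. The modules are generated by single
monomials in a fermionic Fock space, on which the supercurrents act as cubic
expressions. Only one nontrivial operator product is needed, and its most
complicated terms never have to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $p,q\ge0$ and put
\[
d=p+q+2,\qquad a=\frac{p+1}{q+1},\qquad k=-\frac{(p+1)(q+1)}{d}.
\]
Let $W=W^k_{\min}(D(2,1;a))$ be the universal minimal $W$-algebra \cite{KW}.
It is generated by two commuting triples of $sl_2$-currents $J^+,J^0,J^-$ and
$J'^+,J'^0,J'^-$ of levels $p$ and $q$, four odd fields $G^{\pm\pm}$ of weight
$\frac32$, and a Virasoro field $L$. Unitarity forces the two levels to be
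nonnegative integers, so no other values of $(a,k)$ need to be considered. The
big $N=4$ superconformal algebra is the tensor product of $W$ with one free
boson and four free fermions \cite{GS}, \cite[\S8.6]{KW}. As in \cite{KMP4}, we
therefore state everything for $W$.

The modes $G^{\pm\pm}_n$ have $n\in\half+\Z$ in the Neveu--Schwarz (NS) sector
and $n\in\Z$ in the Ramond (R) sector. A vector has \emph{highest weight}
$(r,s,h)$ if it is killed by all positive modes and by $J_0^+,J_0'^+$, and if
$J^0_0,J'^0_0,L_0$ act on it by $r,s,h$. In the R sector it must also be killed
by $G_0^{++}$, and by $G_0^{-+}$ (type $-+$) or $G_0^{+-}$ (type $+-$). Write
$\cL(r,s,h)$, $\cL^{-+}(r,s,h)$ and $\cL^{+-}(r,s,h)$ for the irreducible
highest weight modules of these three kinds.

\begin{theorem}\label{main}
Let $r,s$ be integers with $0\le r\le p$ and $0\le s\le q$, and put
\[
h_\NS=\frac{(r-s)^2+2(q+1)r+2(p+1)s}{4d},\qquad
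h_\RR=\frac{(r+s)(r+s+2)+pq}{4d}.
\]
Then $\cL(r,s,h_\NS)$, $\cL^{-+}(r,s,h_\RR)$ and $\cL^{+-}(r,s,h_\RR)$ are
unitary.
\end{theorem}

This is the main result of Kac, M\"oseneder Frajria and Papi
\cite[Propositions 9.4 and 10.5, Remark 10.6]{KMP4}, whose parameters are
$k_1=p$, $n=q+2$, $r_1=r$, $r_2=s$. It yields the classification of the extremal
unitary modules (Section~\ref{class}).

\subsection*{Previous work}
The result goes back to G\"unaydin, Petersen, Taormina and Van Proeyen
\cite{GPTV}, who used the coset $SU(n)/SU(n-2)$. The detailed proof in
\cite{KMP4} follows that route. It builds $N=2$ coset models from cubic Dirac
operators, combines them using Joyce's hypercomplex structure, and verifies the
brackets of the sixteen generators of the big $N=4$ algebra. It then splits off
the free fields and computes conformal weights from Casimir eigenvalues.
Positivity comes from the unitarity of integrable $\widehat{sl}_n$-modules. The
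R case can also be reduced to the NS case by spectral flow \cite{GPTV,KMP3}.
In the physics literature $W$ is also realized directly in Wolf space cosets
\cite{VP}; see \cite{GG,AK} for later accounts.

\subsection*{What is new}
The theorem is known, and our contribution is the proof. It has three steps.
\begin{enumerate}
\item To map $W$ into a vertex algebra, one does not have to check any bracket
with $L$ (Lemma~\ref{pres}).
\item The remaining relations hold for $G=\psi\eta\chi+\bar\psi\bar\eta\bar\chi$,
where $\psi,\eta,\chi$ are $2\times p$, $p\times q$ and $q\times2$ matrices of
free fermions (Proposition~\ref{real}). No explicit formula for $L$ is needed.
\item The highest weight vectors are monomials in the fermions. This is checked
by adding up mode numbers, in both sectors at once (Section~\ref{proof}).
\end{enumerate}
The only inputs are the description of $W$ by generators and brackets, and
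standard vertex algebra calculus \cite{K}. Positivity is just that of a
fermionic Fock space.

Two ideas should be credited. Our cubic fields are what the Wolf space
supercurrents become when the level $p$ currents are written as fermion
bilinears. This exhibits the symmetry between rank and level that Kazama and
Suzuki observed for the supercurrents of Grassmannian cosets \cite{KS}. Also,
it is a standard idea to determine some brackets from others by the Jacobi
identity. For minimal $W$-algebras see \cite[\S3]{ACKL}, where the Virasoro
field is assumed and the brackets between the $G$'s are deduced.
Lemma~\ref{pres} goes in the opposite direction.

\section{A short presentation of $W$}

Greek indices take the values $\pm$, identified with $\pm1$. Let
$\ep^{+-}=-\ep^{-+}=1$ and $\ep^{++}=\ep^{--}=0$. Brackets of modes are
supercommutators. Arrange the currents into symmetric tensors $A^{\al\ga}$ and
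$B^{\be\de}$ by
\[
(A^{++},A^{+-},A^{--})=(J^+,\half J^0,-J^-),\qquad
(B^{++},B^{+-},B^{--})=(-J'^+,\half J'^0,J'^-).
\]
Let $C=\frac14\no{J^0J^0}+\no{J^+J^-}-\half\partial J^0$, which is $p+2$ times
the Sugawara vector. Define $C'$ in the same way from $J'$, and put
\[
T=dL-C-C'.
\]
The following relations hold in $W$.
\begin{enumerate}
\item[(W1)] $J$ and $J'$ are commuting $sl_2$-currents of levels $p$ and $q$.
\item[(W2)] $\lb{A^{\al\ga}}{G^{\rho\be}}
=\half(\ep^{\rho\al}G^{\ga\be}+\ep^{\rho\ga}G^{\al\be})$, and $B$ acts in the
same way on the second index of $G$.
\item[(W3)] With $E=\ep^{\al\ga}\ep^{\be\de}$ and
$K=q\,\ep^{\be\de}A^{\al\ga}+p\,\ep^{\al\ga}B^{\be\de}$,
\[
-\lb{G^{\al\be}}{G^{\ga\de}}
=E\,(T+pq\la^2)+(\partial+2\la)K+2\,\no{A^{\al\ga}B^{\be\de}}.
\]
\end{enumerate}
These are the brackets of Kac and Wakimoto \cite[\S8.6]{KW}, as reproduced with
corrections in \cite[(8.1)--(8.3)]{KMP4}, after each $G$ is divided by
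$\sqrt\kappa$, where $\kappa=a/(a+1)^2>0$. To compare the formulas, substitute
$\frac1{a+1}=\frac{q+1}d$, $\frac a{a+1}=\frac{p+1}d$, $k=-\kappa d$, and
\[
\tfrac a{a+1}\bigl(k+\tfrac1{a+1}\bigr)=-\kappa p,\qquad
\tfrac 1{a+1}\bigl(k+\tfrac a{a+1}\bigr)=-\kappa q,\qquad
k(k+1)+\kappa=\kappa pq.
\]
In terms of modes, in either sector, (W3) reads
\begin{equation}\label{modes}
-[G^{\al\be}_m,G^{\ga\de}_n]
=E\bigl(T_{m+n}+pq(m^2-\tfrac14)\de_{m+n,0}\bigr)+(m-n)K_{m+n}
+2\,\no{A^{\al\ga}B^{\be\de}}_{m+n}.
\end{equation}

The eleven generators $X$, of weights $\Delta_X\in\{1,\frac32,2\}$, generate $W$
\emph{freely} \cite[Theorems 4.1 and 5.1]{KW}. That is, the ordered monomials in
the modes $X_n$ with $n\le-\Delta_X$, with no odd mode repeated, give a basis of
$W$ when applied to the vacuum.

\begin{lemma}\label{pres}
Let $V$ be a vertex superalgebra with even elements $A^{\al\ga},B^{\be\de},L$
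and odd elements $G^{\al\be}$ satisfying \textup{(W1)--(W3)}. Then there is a
homomorphism $W\to V$ sending each generator to the element of the same name.
\end{lemma}

\begin{proof}
Let $D$ be the subalgebra of the direct product $W\times V$ generated by the
eleven pairs $(X,X)$. These pairs, again denoted by $X$, satisfy (W1)--(W3). It
suffices to show that the ordered monomials span $D$. Indeed, they project to a
basis of $W$, so $D\to W$ is then an isomorphism, and $W\cong D\to V$ is the
required map.

Define the degree of a product of modes $X^1_{n_1}\cdots X^t_{n_t}$ of generators
to be $\sum_i\Delta_{X^i}$. Say that an operator on $D$ has \emph{degree $\le e$}
if, on each finite-dimensional subspace, it agrees with a linear combination of
such products of degree $\le e$. Call a pair of generators $(X,Y)$ \emph{good}
if every $[X_m,Y_n]$ has degree $\le\Delta_X+\Delta_Y-1$. The Leibniz rule gives:
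\begin{enumerate}
\item[$(*)$] If $S$ is an expression of degree $\le e$ in generators that all
form good pairs with $Y$, then $[S,Y_n]$ has degree $\le e+\Delta_Y-1$.
\end{enumerate}
By (W1)--(W3), all pairs not containing $L$ are good. We show that the others
are good too.

Choose a basis $G^1,\dots,G^4$ of the span of the $G^{\al\be}$ that is
orthonormal for the symmetric form $-\ep^{\al\ga}\ep^{\be\de}$. By
\eqref{modes}, the bracket $[G^i_m,G^j_n]$ involves only currents if $i\ne j$.
Moreover $dL_{m+n}=[G^i_m,G^i_n]+S$, where $S$ has degree $\le2$ and involves
only currents. By the Jacobi identity, for any $i$,
\[
d\,[L_{m+n},Y_l]=[G^i_m,[G^i_n,Y_l]]+[G^i_n,[G^i_m,Y_l]]+[S,Y_l].
\]
If $Y$ is a current, or if $Y=G^j$ and we choose $i\ne j$, the inner brackets do
not involve $L$. By $(*)$ the right side then has degree $\le\Delta_Y+1$, so
$(L,Y)$ is good. Now every pair other than $(L,L)$ is good, so $(*)$ applies to
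the right side also for $Y=L$. Hence $(L,L)$ is good.

Thus modes supercommute modulo terms of lower degree, and the square of an odd
mode is of lower degree. Since $X_n\vac=0$ for $n>-\Delta_X$, induction on the
degree shows that the ordered monomials span $D$.
\end{proof}

Relations (W1)--(W3) have real coefficients, and they are invariant under
$SL_2\times SL_2$ and under $G\mapsto-G$. By the lemma, applied to the complex
conjugate of $W$, there is therefore a conjugate linear involution $\phi$ of $W$
with $\phi(L)=L$ and
\[
\phi(A^{\al\be})=\al\be A^{-\al,-\be},\qquad
\phi(B^{\al\be})=\al\be B^{-\al,-\be},\qquad
\phi(G^{\al\be})=-\al\be G^{-\al,-\be}.
\]
This is the almost compact involution used in \cite{KMP1,KMP4}. A module is
\emph{unitary} if it has a positive definite $\phi$-invariant Hermitian form.
As usual, invariance need only be checked on the generators (see
\cite[\S1]{KMP2}), where it says
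\begin{equation}\label{adj}
(X^{\al\be}_n)^*=-\al\be\,X^{-\al,-\be}_{-n}\quad(X=A,B,G),\qquad L_n^*=L_{-n}.
\end{equation}

\section{The fermionic realization}

For $1\le i\le p$ and $1\le j\le q$, take free fermions of weight $\half$ with
\[
\lb{\psi^\al_i}{\bar\psi^\ga_i}=\ep^{\al\ga},\qquad
\lb{\eta_{ij}}{\bar\eta_{ij}}=1,\qquad
\lb{\chi^\be_j}{\bar\chi^\de_j}=\ep^{\be\de}.
\]
All brackets that do not follow from these by skew-symmetry are zero. Let $F$ be
the vertex superalgebra they generate. In $F$ put
\begin{align*}
P^{\al\ga}&=\sum_i\no{\psi_i^\al\bar\psi_i^\ga},&
P'^{\be\de}&=\sum_j\no{\chi_j^\be\bar\chi_j^\de},\\
Q^{\al\be}&=\sum_{i,j}\no{\psi_i^\al\eta_{ij}\chi_j^\be},&
\bar Q^{\al\be}&=\sum_{i,j}\no{\bar\psi_i^\al\bar\eta_{ij}\bar\chi_j^\be}.
\end{align*}
Empty sums are zero, so the cases $p=0$ and $q=0$ are included.

\begin{proposition}\label{real}
There is a homomorphism $W\to F$ under which
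\[
A^{\al\ga}\mapsto\half(P^{\al\ga}+P^{\ga\al}),\qquad
B^{\be\de}\mapsto\half(P'^{\be\de}+P'^{\de\be}),\qquad
G^{\al\be}\mapsto Q^{\al\be}+\bar Q^{\al\be}.
\]
\end{proposition}

\begin{proof}
Denote the proposed images by $A,B,G$. For $v=\psi_i$ and for $v=\bar\psi_i$, a
single contraction gives
\begin{equation}\label{doublet}
\lb{A^{\al\ga}}{v^\rho}=\half(\ep^{\rho\al}v^\ga+\ep^{\rho\ga}v^\al).
\end{equation}
So $A$ is the usual $sl_2$-current of $p$ doublets of charged fermions, each of
which contributes $1$ to the level. Likewise $B$ has level $q$. This gives (W1).
Each term of $G$ contains exactly one fermion from each of the three families,
so \eqref{doublet} and its analogue for $B$ give (W2).

For (W3), note that $\lb QQ=\lb{\bar Q}{\bar Q}=0$, and apply Wick's theorem to
\[
-Q^{\al\be}(z)\bar Q^{\ga\de}(w)=\sum_{i,j,i',j'}
\bigl(\psi^\al_i(z)\bar\psi^\ga_{i'}(w)\bigr)
\bigl(\eta_{ij}(z)\bar\eta_{i'j'}(w)\bigr)
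\bigl(\chi^\be_j(z)\bar\chi^\de_{j'}(w)\bigr).
\]
\begin{itemize}
\item The third order pole comes from contracting all three pairs. Its
coefficient is $pqE$.
\item The second order pole comes from contracting two pairs. Its coefficient is
\[
q\,\ep^{\be\de}P^{\al\ga}+p\,\ep^{\al\ga}P'^{\be\de}
+E\sum_{i,j}\no{\eta_{ij}\bar\eta_{ij}}.
\]
\item In the first order pole, contracting only the $\eta$ pair gives
$\no{P^{\al\ga}P'^{\be\de}}$. Every other term contracts the $\psi$ pair or the
$\chi$ pair, so it has a factor $\ep^{\al\ga}$ or $\ep^{\be\de}$.
\end{itemize}
Any tensor with two indices is its symmetric part plus a multiple of $\ep$.
Decomposing in this way with respect to $(\al,\ga)$ and $(\be,\de)$, we get
\begin{equation}\label{one}
-\lb{Q^{\al\be}}{\bar Q^{\ga\de}}
=E\bigl(\tfrac{pq}2\la^2+\la U+Z\bigr)+\la K+\no{A^{\al\ga}B^{\be\de}}+H.
\end{equation}
Here $U$ and $Z$ are even elements independent of the indices, and
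$H=\ep^{\be\de}X^{\al\ga}+\ep^{\al\ga}Y^{\be\de}$ for some symmetric tensors
$X,Y$ with values in $F$. We do not need to know $U,Z,X,Y$.

The exchange $(\al,\be)\leftrightarrow(\ga,\de)$ fixes $E$ and
$\no{A^{\al\ga}B^{\be\de}}$, and changes the signs of $K$ and $H$. Skew-symmetry,
$\lb{\bar Q^{\al\be}}{Q^{\ga\de}}=[Q^{\ga\de}{}_{-\la-\partial}\,\bar Q^{\al\be}]$,
therefore gives
\begin{equation}\label{two}
-\lb{\bar Q^{\al\be}}{Q^{\ga\de}}
=E\bigl(\tfrac{pq}2\la^2-(\la+\partial)U+Z\bigr)+(\la+\partial)K
+\no{A^{\al\ga}B^{\be\de}}-H.
\end{equation}
The sum of \eqref{one} and \eqref{two} is (W3) with $T=2Z-\partial U$. Define
$L=(T+C+C')/d$ and apply Lemma~\ref{pres}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Step 1: two unitary Fock modules}
Let $\cF_\NS=F$. Here all fermion modes are half-integral, and the positive ones
kill $\vac$. Let $\cF_\RR$ be the twisted Fock module in which $\psi,\bar\psi$
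have integral modes and the other fermions have half-integral modes. It is
generated by a vector $\vac$ killed by all positive modes and by all
$\psi^+_{i,0}$ and $\bar\psi^+_{i,0}$. The twisting automorphism
$(\psi,\bar\psi)\mapsto(-\psi,-\bar\psi)$ fixes $A,B$ and changes the sign of
$G$, so it fixes $L$ by (W3). By Proposition~\ref{real}, $\cF_\NS$ and $\cF_\RR$
are $W$-modules in the NS and R sectors respectively.

Both carry the standard positive definite form, for which
\[
(\psi^\al_{i,n})^*=\al\,\bar\psi^{-\al}_{i,-n},\qquad
(\eta_{ij,n})^*=\bar\eta_{ij,-n},\qquad
(\chi^\be_{j,n})^*=\be\,\bar\chi^{-\be}_{j,-n}.
\]
Indeed, each fermion mode $u$ satisfies $uu^*+u^*u=1$ and anticommutes with all
modes other than $\pm u^*$, and exactly one of $u,u^*$ kills $\vac$.

In both modules the terms of $Q(z)$ and $\bar Q(z)$ are plain products of three
anticommuting fields. The currents need no normal ordering either, since the
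ordering constants are proportional to $\ep^{\al\ga}+\ep^{\ga\al}=0$. Thus
\begin{equation}\label{Amodes}
A^{\al\ga}_n=\half\sum_{i,m}\bigl(\psi^\al_{i,m}\bar\psi^\ga_{i,n-m}
+\psi^\ga_{i,m}\bar\psi^\al_{i,n-m}\bigr),
\end{equation}
and similarly for $B$. Since $(\bar\psi^\ga_{i,n})^*=-\ga\,\psi^{-\ga}_{i,-n}$,
this gives \eqref{adj} for $A$, and likewise for $B$. Reversing three
anticommuting factors produces a sign, so
$(Q_n^{\al\be})^*=-\al\be\,\bar Q^{-\al,-\be}_{-n}$. This gives \eqref{adj}
for $G$.

Now consider \eqref{modes} for $[G^{++}_m,G^{--}_n]$. On every term except
possibly $T_{m+n}$, taking the adjoint has the same effect as replacing $(m,n)$
by $(-n,-m)$. Hence $T_n^*=T_{-n}$. The Sugawara modes satisfy $C_n^*=C_{-n}$
and $(C'_n)^*=C'_{-n}$, so $L_n^*=L_{-n}$. Thus $\cF_\NS$ and $\cF_\RR$ are
unitary $W$-modules.

\subsection*{Step 2: the vectors}
Let $\Omega$ be either of the nonzero vectors
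\[
\Omega_\NS=\prod_{i=1}^{r}\psi^+_{i,-1/2}\prod_{j=1}^s\bar\chi^+_{j,-1/2}\,\vac,
\qquad
\Omega_\RR=\prod_{i=r+1}^{p}\psi^-_{i,0}\prod_{j=1}^s\bar\chi^+_{j,-1/2}\,\vac.
\]
By \eqref{Amodes}, $J^0_0=2A_0^{+-}$ acts on $\vac$ by $0$ in $\cF_\NS$ and by
$p$ in $\cF_\RR$. So \eqref{doublet} gives $J^0_0\Omega=r\Omega$ in both cases.
Similarly $J'^0_0\Omega=s\Omega$.

A fermion mode kills $\Omega$ if it kills $\vac$ and anticommutes with the
factors of $\Omega$. Hence $u_n\Omega=0$ whenever $n$ exceeds the entry for $u$
in this table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 &\psi^+&\psi^-&\bar\psi^+&\bar\psi^-&\chi^-&\chi^+,\ \bar\chi^\pm,\ \eta,\ \bar\eta\\
\hline
\NS&-\half&-\half&-\half&\half&\half&-\half\\
\RR&-1&0&0&0&\half&-\half
\end{array}
\]
For a product of anticommuting fields these bounds add. Indeed, if the total
mode number exceeds the sum of the bounds, then some factor exceeds its own
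bound, and it can be moved to the right. So $X_n\Omega=0$ whenever $n$ exceeds
the entry for $X$ in the next table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &A^{++},\ B^{++}&A^{--},\ B^{--}&G^{++}&G^{+-},\ G^{-+}&G^{--}\\
\hline
\NS&-1&0&-\tfrac32&-\half&-\half\\
\RR&-1&0&-1&-1&0
\end{array}
\]
For $n>0$ it follows that $J^0_n=[J^+_0,J^-_n]$ kills $\Omega$, and so does
$J'^0_n$. Thus $\Omega$ satisfies all the highest weight conditions that do not
involve $L$. In the R sector it does so for both types at once.

\subsection*{Step 3: the conformal weight}
Let $v$ be any highest weight vector of weight $(r,s)$ for the currents, in an NS
or R module. The positive modes of $C$, $C'$ and $2\,\no{A^{+-}B^{+-}}$ kill $v$.
Their zero modes act on $v$ by $r(r+2)/4$, $s(s+2)/4$ and $rs/2$. Since
\[
d\,h_\NS=\frac{r(r+2)+s(s+2)}4-\frac{rs}2+\frac{qr+ps}2,\qquad
d\,h_\RR=\frac{r(r+2)+s(s+2)}4+\frac{rs}2+\frac{pq}4,
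\]
formula \eqref{modes} gives, for all integers $n\ge0$,
\begin{equation}\label{key}
\begin{aligned}
-[G^{++}_{-1/2},G^{--}_{n+1/2}]\,v&=d\,(L_n-\de_{n,0}\,h_\NS)\,v
&&\text{in the NS sector},\\
[G^{-+}_0,G^{+-}_n]\,v&=d\,(L_n-\de_{n,0}\,h_\RR)\,v
&&\text{in the R sector}.
\end{aligned}
\end{equation}
For $v=\Omega$ the left sides vanish, because by the second table both modes in
the bracket kill $\Omega$. So $\Omega_\NS$ has highest weight $(r,s,h_\NS)$, and
$\Omega_\RR$ has highest weight $(r,s,h_\RR)$ for both types.

Finally, the highest weight module generated by $\Omega$ is unitary by Step~1.
A proper submodule of it is orthogonal to $\Omega$, because it is spanned by
eigenvectors of the self-adjoint operators $J^0_0,J'^0_0,L_0$ of other weights.
By \eqref{adj} it is then orthogonal to the whole module, so it is zero. Hence
the module generated by $\Omega$ is irreducible, which proves
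Theorem~\ref{main}.\qed

\section{The classification of extremal unitary modules}\label{class}

For completeness we add the known necessary condition \cite{GPTV,KMP1,KMP2},
which also follows from \eqref{key}. Let
$\Pi=\{0,\dots,p\}\times\{0,\dots,q\}$. By $sl_2$ theory, in a unitary module the
weight of any nonzero highest weight vector for the currents lies in $\Pi$. Put
$\xi=(1,1)$ in the NS sector, $\xi=(1,-1)$ for type $-+$, and $\xi=(-1,1)$ for
type $+-$. Call $(r,s)\in\Pi$ \emph{extremal} if $(r,s)+\xi\notin\Pi$.

\begin{corollary}
If $(r,s)$ is extremal, then the irreducible module of highest weight $(r,s,h)$
is unitary if and only if $h=h_\NS$ in the NS sector, or $h=h_\RR$ in the R
sector.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main}. Conversely, let $v$ be the highest weight
vector of a unitary module. In the three cases let $w$ be $G^{++}_{-1/2}v$,
$G_0^{+-}v$ and $G_0^{-+}v$ respectively. By (W2), $w$ is a highest weight vector
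for the currents, of weight $(r,s)+\xi\notin\Pi$. So $w=0$, and \eqref{key} with
$n=0$ gives the value of $h$.
\end{proof}

The non-extremal unitary modules were classified in \cite{KMP1,KMP2,KMP3}.
Theorem~\ref{main} covers all of $\Pi$ and both Ramond types. Together with
those papers it therefore gives, exactly as in \cite{KMP4}, Conjectures 2.3 and
2.5 of \cite{KMP4} for $D(2,1;a)$. Tensoring the modules of Theorem~\ref{main}
with unitary Fock modules of one boson and four fermions, in the same sector,
gives the corresponding unitary modules over the big $N=4$ algebra.

\end{document}
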